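\documentclass{amsart}
\numberwithin{equation}{section}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[capitalize, noabbrev]{cleveref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmmain}{Theorem~\ref{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\vp}{\varphi}
\newcommand{\tvp}{\widetilde\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Zcl}{Z^{\mathrm{cl}}}
\newcommand{\HG}{H_{\mathrm{GDS}}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\term}{\textit}
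\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\St}{St}
\DeclarePairedDelimiter\ang{\langle}{\rangle}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\set{\{}{\}}

\begin{document}
\title[A short derivation of the GDS TQFT]{A short derivation of the low-energy TQFT of the generalized double
semion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debray showed that the ground states of the generalized double semion (GDS) model of Freedman and Hastings form the
state spaces of a topological quantum field theory (TQFT), a $\Z/2$-gauge theory whose Lagrangian involves
Stiefel-Whitney classes. We give a short proof, valid in every dimension and for every triangulation. The Lagrangian
counts the zeros of a twisted vector field, each flat lattice configuration determines such a field, and the sign in
the Hamiltonian records the index of the one zero that appears when a vertex is flipped. The resulting isomorphism
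is given by evaluation, and it intertwines the actions of the mapping class group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A gapped lattice system is expected to be governed at low energies by a topological quantum field theory (TQFT),
and much work on the classification of topological phases rests on this expectation (see, e.g.,~\cite{FH21}). No
general theorem of this kind is available, so it is valuable to have examples in which one can see how the field
theory arises from the Hamiltonian. For Kitaev's toric code~\cite{Kit03} this is easy: the Hamiltonian imposes
flatness and gauge invariance, and what remains is untwisted $\Z/2$-Dijkgraaf-Witten theory~\cite{DW90}.

In this paper, we do the same for the generalized double semion (GDS) model of Freedman-Hastings~\cite{FH16}, which
differs from the toric code by a sign defined using an Euler characteristic. Its TQFT was found by
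Debray~\cite{Deb20}. Write $w$ for the total Stiefel-Whitney class, $\alpha$ for the nonzero element of
$H^1(B\Z/2;\Z/2)$, and $Z_\beta$ for the $n$-dimensional $\Z/2$-gauge theory with Lagrangian $\beta$. We give a new
proof of his main theorem.
\begin{thmmain}
Let $\beta$ be the component of $w\alpha/(1+\alpha)$ in degree $n$. For any triangulation of a closed smooth
$(n-1)$-manifold $M$, the state space $Z_\beta(M)$ is isomorphic to the space of ground states of the GDS model.
\end{thmmain}

Debray's proof first establishes commutation relations among the terms of the Hamiltonian. It then expresses a
product of GDS signs as the Euler characteristic of a hypersurface in $S^1\times M$ built from dual cells, compares
this hypersurface with a smooth one by extending and refining triangulations, and computes the Stiefel-Whitney
classes of the smooth hypersurface. Later, Fidkowski-Haah-Hastings-Tantivasadakarn~\cite{FHHT20} gave a lattice
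interpretation of the individual terms of $\beta$. They pass to a barycentric subdivision, where Stiefel-Whitney
classes are known to have combinatorial representatives~\cite{HT72}.

Our proof needs none of these steps. We observe that on a manifold fibered over the circle, $\beta$ is a single
Euler class mod $2$: that of the tangent bundle twisted by the gauge field. So it suffices to write down a twisted
vector field and count its zeros. We give a formula for one in barycentric coordinates. Flipping a vertex produces
exactly one zero, and the parity of its index is the GDS sign. Apart from basic properties of Stiefel-Whitney
classes, the only topological input is the Lefschetz-Hopf theorem.

Several of the ideas have earlier sources. That the signs count Morse transitions of a domain wall is explained
in~\cite[\S3]{FH16}, and the use of mapping tori to identify a line bundle on the groupoid of gauge fields is
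from~\cite{Deb20}. The quantity $1-\chi(Y)$ in Lemma~\ref{index} is Banchoff's index of a polyhedral critical
point~\cite{Ban67}. Relating combinatorial data to homotopy classes of nonvanishing vector fields is in the spirit
of Turaev's Euler structures~\cite{Tur89}.

In \S\ref{models}, we recall the toric code and GDS models and write down the equations for a ground state. In
\S\ref{tqft}, we describe $Z_\beta(M)$ as a space of functions of nonvanishing sections of a vector bundle. In
\S\S\ref{sections}--\ref{derivation}, we attach such a section to each flat configuration and prove
Theorem~\ref{mainthm}. In \S\ref{mcg}, we show that our isomorphism is equivariant for the mapping class group
(Corollary~\ref{equivariant}). Equivariance is also stated in~\cite{Deb20}, but we compare a triangulation with its
subdivisions by a different map, for the reason given in Remark~\ref{projection}. Finally, in \S\ref{calcs}, we
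count the ground states.

\section{The toric code and GDS models}
\label{models}

Throughout, $M$ is a closed smooth $(n-1)$-manifold, not necessarily connected or orientable, and $\Pi$ is a
triangulation of $M$: a finite simplicial complex $K$ with a homeomorphism $\abs K\to M$. Cochains and cohomology
have $\Z/2$ coefficients, and $\delta v$ is the coboundary of the indicator function of a vertex $v$.

Both models act on the Hilbert space of complex functions on the finite set $C^1(K)$.
\begin{defn}[{\cite[\S4]{FH16}, \cite[\S2.2]{Deb20}}]
For a vertex $v$ and $a\in C^1(K)$, let $Y_v(a)$ be the subcomplex of the link of $v$ consisting of the simplices
all of whose vertices $y$ satisfy $a(vy)=0$. The \term{GDS sign} is
\begin{equation}
\label{sign}
	\sigma(v,a)\coloneqq(-1)^{1+\chi(Y_v(a))}.
\end{equation}
For each vertex $v$ and $2$-simplex $f$, set
\[
	(U_v\psi)(a)\coloneqq\sigma(v,a)\,\psi(a+\delta v),\qquad (B_f\psi)(a)\coloneqq(-1)^{\delta a(f)}\psi(a).
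\]
The \term{GDS Hamiltonian} is $\HG\coloneqq\sum_v(1-U_v)/2+\sum_f(1-B_f)/2$, and a \term{ground state} is an element
of its kernel.\footnote{In~\cite{Deb20}, $a$ is the spin function of a double cover of the $1$-skeleton trivialized
over the vertices, and $Y_v$ records the simplices at $v$ over which the trivialization extends. For a cocycle this
is our $Y_v(a)$, and the signs at other cochains play no role below. We will not need the conditions imposed there
on $\Pi$.} Replacing $\sigma$ by $1$ gives the \term{toric code}.
\end{defn}

A \term{flat configuration} is a pair $(P,\xi)$, where $P\to M$ is a double cover and $\xi$ is a section of $P$
over the vertices. It determines a cocycle $a$, with $a(vy)=0$ exactly when a lift of the edge $vy$ joins $\xi(v)$
to $\xi(y)$, and this identifies isomorphism classes of flat configurations with $1$-cocycles. We write
$\sigma(v,\xi)$ for $\sigma(v,a)$. Let $\xi^v$ denote the result of \term{flipping} $\xi$ at $v$, i.e.\ changing
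its value at $v$ only. The cocycle of $\xi^v$ is $a+\delta v$.

\begin{lem}
\label{ground}
The ground states of the GDS model are the functions $\psi$ on isomorphism classes of flat configurations such that,
for all $P$, $\xi$ and $v$,
\begin{equation}
\label{latticerel}
	\psi(P,\xi^v)=\sigma(v,\xi)\,\psi(P,\xi).
\end{equation}
\end{lem}
\begin{proof}
The operators $U_v$ and $B_f$ are signed permutation matrices, hence unitary, so
\[
	4\operatorname{Re}\ang{\psi,\HG\psi}=\sum_v\lVert\psi-U_v\psi\rVert^2+\sum_f\lVert\psi-B_f\psi\rVert^2.
\]
Thus $\HG\psi=0$ if and only if all of them fix $\psi$. The $B_f$ fix $\psi$ when it is supported on cocycles, and
for such $\psi$ the equations $U_v\psi=\psi$ are~\eqref{latticerel}.
\end{proof}

\section{The gauge-gravity TQFT}
\label{tqft}

\subsection{The definition}
From now on, $\beta\coloneqq\sum_{k=1}^n w_{n-k}\alpha^k$, the component of $w\alpha/(1+\alpha)$ in degree $n$. We
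recall how $Z_\beta$ is defined in~\cite[\S3]{Deb20}. One starts from the invertible TQFT $\Zcl_\beta$ of manifolds
with a double cover whose partition function is
\[
	\Zcl_\beta(X,Q)=(-1)^{\ang{\beta(X,Q),[X]}}
\]
(see~\cite[\S4]{Yon19}), and sums over double covers using the finite path integral of~\cite[\S3]{FHLT10}.

We only need the state spaces. Let $\cG_M$ be the groupoid whose objects are double covers of $M$ and whose
morphisms are maps of double covers $\tvp\colon P\to P'$ lying over diffeomorphisms $\vp$ of $M$. Via mapping
cylinders, $P\mapsto\Zcl_\beta(M,P)$ is a functor from $\cG_M$ to complex lines. An element of $Z_\beta(M)$ is a
choice of a vector in each of these lines, compatible with the morphisms lying over the identity of
$M$.\footnote{One can equally use the colimit, as in~\cite{Deb20}: over $\C$, invariants and coinvariants of a
finite group are canonically isomorphic.} The remaining morphisms give the action of $\Diff(M)$ on $Z_\beta(M)$,
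which factors through $\MCG(M)$.

\subsection{The Lagrangian as an Euler class}
Let $L_P$ be the real line bundle whose unit sphere bundle is $P$. The bundle
\[
	E_P\coloneqq L_P\otimes(\underline\R\oplus TM)
\]
has rank $n>\dim M$, so it has nonvanishing sections. (Sections are only required to be continuous.)

\begin{defn}
Let $s$ and $s'$ be nonvanishing sections of $E_P$. A path of sections from $s$ to $s'$ pulls the mod $2$ Thom class
of $E_P$ back to $H^n([0,1]\times M,\set{0,1}\times M)$. Let $d(s,s')\in\Z/2$ be the value of this class on the
fundamental class.
\end{defn}
This is the usual relative Euler number mod $2$; see~\cite[Part III]{Ste51} and~\cite[\S\S8--12]{MS74}. It does not
depend on the path, since the paths form a convex set, and $d(s,s'')=d(s,s')+d(s',s'')$. If the path has finitely
many zeros in $[0,1]\times M$, then $d(s,s')$ is the sum of their local degrees mod $2$. On a closed $n$-manifold,
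the same construction applied to a section of a rank $n$ bundle computes $w_n$ of the bundle.

\begin{defn}
Let $\cV(M)$ be the space of complex functions $\lambda$ on isomorphism classes of pairs $(P,s)$, where $P\to M$ is a
double cover and $s$ is a nonvanishing section of $E_P$, such that
\begin{equation}
\label{smoothrel}
	\lambda(P,s')=(-1)^{d(s,s')}\lambda(P,s).
\end{equation}
Here isomorphisms lie over the identity of $M$. The group $\Diff(M)$ acts on $\cV(M)$ by transporting pairs.
\end{defn}

\begin{prop}
\label{statespace}
There is a $\Diff(M)$-equivariant isomorphism $Z_\beta(M)\cong\cV(M)$.
\end{prop}
\begin{proof}
For fixed $P$, the functions of $s$ satisfying~\eqref{smoothrel} form a line $\Lambda(P)$. This defines a functor
$\Lambda$ on $\cG_M$, and $\cV(M)$ is obtained from $\Lambda$ just as $Z_\beta(M)$ is obtained from
$\Zcl_\beta(M,-)$. Two functors from a groupoid to lines are isomorphic if every automorphism acts on both by the
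same scalar. So let $\tvp$ be an automorphism of $P$ in $\cG_M$, with mapping torus $Q\to X$.

On the line $\Zcl_\beta(M,P)$, $\tvp$ acts by its trace, which as in any TQFT is the partition function
$\Zcl_\beta(X,Q)$. On $\Lambda(P)$, it acts by $(-1)^{d(s,\tvp_*s)}$, for any nonvanishing $s$. Since $TX$ is the sum
of a trivial line and the tangent bundle along the fibers of $X\to S^1$, a path from $s$ to $\tvp_*s$ closes up to a
section of $L_Q\otimes TX$. Hence $d(s,\tvp_*s)=\ang{w_n(L_Q\otimes TX),[X]}$. By the splitting principle,
\[
	w_n(L_Q\otimes TX)=\sum_{k=0}^n w_{n-k}(X)\,\alpha(Q)^k=w_n(X)+\beta(X,Q),
\]
and $w_n(X)=0$ because $TX$ has a trivial summand. The two scalars therefore agree.
\end{proof}

\section{Low-energy limits}
\label{lowenergy}

Any two sections $\xi$ of the same $P$ over the vertices differ by a sequence of flips. For the toric code,
\eqref{latticerel} therefore says that a ground state depends only on $P$, and we obtain the state space of
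untwisted Dijkgraaf-Witten theory. For the GDS model, we will turn $\xi$ into a nonvanishing section of $E_P$ in such
a way that~\eqref{latticerel} becomes~\eqref{smoothrel}.

\subsection{From configurations to sections}
\label{sections}
Write $x_y$ for the barycentric coordinate of $x\in M$ at the vertex $y$. The \term{carrier} of $x$ is the simplex
spanned by the vertices with $x_y>0$. Given a function $h$ from the vertices to $[-1,1]$, extend it by
$h(x)\coloneqq\sum_y x_yh(y)$. For a fixed $0<\ve<1/2$, define $g_h\colon M\to M$ by
\begin{equation}
\label{gdef}
	g_h(x)_y\coloneqq x_y\bigl(1+\ve(h(y)-h(x))\bigr).
\end{equation}
These numbers are nonnegative and sum to $1$, and $g_h(x)$ has the same carrier as $x$. The map $g_h$ moves points
uphill: for $\abs r\le1$, substituting in~\eqref{gdef} gives\footnote{In population genetics, \eqref{gdef} is a
selection (or replicator) map and~\eqref{uphill} is a form of Fisher's fundamental theorem; see~\cite{HS98}.}
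\begin{equation}
\label{uphill}
	h(g_{rh}(x))=h(x)+r\ve\sum_y x_y\bigl(h(y)-h(x)\bigr)^2.
\end{equation}
Consequently, for $0\le r\le1$,
\begin{equation}
\label{critical}
	g_h(x)=g_{-rh}(x)\iff\text{$h$ is constant on the carrier of $x$.}
\end{equation}
Since $g_0$ is the identity, the case $r=0$ describes the fixed points of $g_h$.

Choose a Riemannian metric on $M$, and take $\ve$ small enough that the distance from $x$ to $g_h(x)$ is less than
the injectivity radius for all $h$ and $x$. We obtain a continuous vector field
\begin{equation}
\label{udef}
	u_h(x)\coloneqq\exp_x^{-1}g_h(x)-\exp_x^{-1}g_{-h}(x),
\end{equation}
which plays the role of the gradient of $h$. It satisfies $u_{-h}=-u_h$, and $u_h(x)$ depends only on the values of
$h$ on the carrier of $x$.

\begin{defn}
A section $\eta$ of $L_P$ is \term{linear} if over each simplex $\eta=h\ell$, where $\ell$ is a section of
$P\subset L_P$ and $h$ is linear with values in $[-1,1]$. In this case we set
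\[
	s_\eta\coloneqq\ell\otimes(h,u_h).
\]
\end{defn}
Replacing $(\ell,h)$ by $(-\ell,-h)$ does not change this expression, so $s_\eta$ is a well-defined section of
$E_P$, depending continuously on $\eta$. By~\eqref{critical},
\begin{equation}
\label{zeros}
	s_\eta(x)=0\iff\text{$\eta$ vanishes at every vertex of the carrier of $x$.}
\end{equation}
A linear section is determined by its values at the vertices, and these can be prescribed freely in the unit
intervals of the fibers. In particular, if $(P,\xi)$ is a flat configuration, $\xi$ extends to a linear section, and
$s_\xi$ is nonvanishing.

\subsection{The GDS sign as an index}
\label{derivation}
We use the fixed point index in the following standard form~\cite[Chapter VII, \S\S5--6]{Dol72}. For a self-map $g$
of a compact polyhedron $B$, each open and closed subset of the fixed point set has an integer index. The index is
additive, and it depends only on $g$ near that subset. At an isolated fixed point with a Euclidean neighborhood, it is
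the local degree of $x-g(x)$. The Lefschetz-Hopf theorem says that the total index is the Lefschetz number, which is
$\chi(B)$ if $g$ is homotopic to the identity.

\begin{lem}
\label{index}
Suppose $h(v)=0$ and $h=\pm1$ at all other vertices. Let $Y$ be the subcomplex of the link of $v$ on which $h=1$.
Then $v$ is an isolated fixed point of $g_h$, of index $1-\chi(Y)$.
\end{lem}
\begin{proof}
By~\eqref{critical}, $h=\pm1$ at every fixed point other than $v$. For $c=\pm1/2$, let
$B_c\coloneqq\set{x\in M\mid h(x)\ge c}$. By~\eqref{uphill}, the maps $g_{rh}$ with $0\le r\le1$ preserve this
polyhedron, so $g_h|_{B_c}$ is homotopic to the identity. Its fixed points lie in the open subset $\set{h>c}$ of $M$,
so their index in $B_c$ is the same as in $M$. By the Lefschetz-Hopf theorem and additivity, the index of $v$ is
$\chi(B_{-1/2})-\chi(B_{1/2})$.

Let $K_c$ be the subcomplex of simplices on which $h>c$. Then $B_c$ deformation retracts onto $K_c$: scale the
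barycentric coordinates at the vertices outside $K_c$ down to zero and renormalize, which does not decrease $h$. The
simplices of $K_{-1/2}$ not in $K_{1/2}$ are $v$ and the joins of $v$ with the simplices of $Y$. They contribute
$1-\chi(Y)$.
\end{proof}

\begin{prop}
\label{key}
For every flat configuration $(P,\xi)$ and vertex $v$, we have $(-1)^{d(s_\xi,s_{\xi^v})}=\sigma(v,\xi)$.
\end{prop}
\begin{proof}
For $-1\le t\le1$, let $\eta_t$ be the linear section equal to $t\xi(v)$ at $v$ and to $\xi$ at the other vertices.
The path $s_{\eta_t}$ joins $s_{\xi^v}$ to $s_\xi$, and by~\eqref{zeros} its only zero is $(t,x)=(0,v)$. We compute
the local degree there.

The closed star of $v$ is a cone, so $P$ has a section $\ell$ over it with $\ell(v)=\xi(v)$. Writing
$\eta_t=h_t\ell$, we have $h_t(v)=t$ and $h_t(y)=(-1)^{a(vy)}$ for each neighbor $y$ of $v$, where $a$ is the cocycle
of $\xi$. Set $h_t=-1$ at the remaining vertices. On the product of $(-1,1)$ with the open star $\St(v)$, consider
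the homotopy
\[
	F_r(t,x)\coloneqq\Bigl(rh_t(x)+(1-r)t,\ \ \exp_x^{-1}g_{h_{rt}}(x)-\exp_x^{-1}g_{-rh_{rt}}(x)\Bigr),
	\qquad 0\le r\le1.
\]
Since $\abs{rt}<1$, the function $h_{rt}$ is not constant on any positive-dimensional simplex containing $v$. So
by~\eqref{critical} the second entry vanishes only for $x=v$, and there the first entry is $t$. Thus $(0,v)$ is the
only zero of each $F_r$, and the local degree does not depend on $r$.

Now $F_1$ is our path of sections, and $F_0(t,x)=(t,\exp_x^{-1}g_{h_0}(x))$. In a smooth chart,
$\exp_x^{-1}(x')=x'-x+O(\abs{x'-x}^2)$, so the local degree of $F_0$ is, up to sign, the fixed point index of
$g_{h_0}$ at $v$. By Lemma~\ref{index}, this is $1-\chi(Y_v(a))$. Compare with~\eqref{sign}.
\end{proof}

\begin{thm}
\label{mainthm}
For every triangulation $\Pi$ of $M$, the formula
\[
	(\Phi_\Pi\lambda)(P,\xi)\coloneqq\lambda(P,s_\xi)
\]
defines an isomorphism $\Phi_\Pi\colon\cV(M)\to\ker\HG$. Hence $Z_\beta(M)$ is isomorphic to the space of ground
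states of the GDS model on $M$.
\end{thm}
\begin{proof}
The construction of $s_\xi$ commutes with isomorphisms of double covers, so $\Phi_\Pi\lambda$ is a function on
isomorphism classes. By Proposition~\ref{key} it satisfies~\eqref{latticerel}, so it is a ground state by
Lemma~\ref{ground}. Conversely, given a ground state $\psi$, set
\[
	\lambda(P,s)\coloneqq(-1)^{d(s_\xi,s)}\psi(P,\xi).
\]
By Proposition~\ref{key} and~\eqref{latticerel}, the right side is unchanged when $\xi$ is flipped at a vertex, so
it does not depend on $\xi$. It is invariant under isomorphisms of pairs, and it satisfies~\eqref{smoothrel} because
$d$ is additive. This construction is inverse to $\Phi_\Pi$. The last assertion follows from
Proposition~\ref{statespace}.
\end{proof}

\subsection{Mapping class group representations}
\label{mcg}
A diffeomorphism moves the triangulation, so to let it act on ground states we need to compare different
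triangulations. We use three moves.
\begin{enumerate}
	\item \term{Transport}: compose $\abs K\to M$ with a diffeomorphism $\vp$, obtaining $\vp(\Pi)$.
	\item \term{Isotopy}: vary $\abs K\to M$ through a path of homeomorphisms.
	\item \term{Subdivision}: replace $\Pi$ by a linear subdivision $\Pi'$.
\end{enumerate}
The first two do not change $K$, so they identify the spaces of ground states. For the third, let $\eta$ be a section
of $L_P$ which is linear for $\Pi$ and nonzero at the vertices of $\Pi'$. Normalizing it at the vertices gives flat
configurations $(P,\xi)$ for $\Pi$ and $(P,\xi')$ for $\Pi'$, which describe the same domain wall $\eta^{-1}(0)$.
Say that a ground state $\psi'$ for $\Pi'$ \term{refines} a ground state $\psi$ for $\Pi$ if
$\psi'(P,\xi')=\psi(P,\xi)$ for all such $P$ and $\eta$. Every $P$ admits such an $\eta$, so
by~\eqref{latticerel} there is at most one such $\psi'$.

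\begin{thm}
\label{natural}
The map $\Phi_\Pi$ does not depend on the metric or on $\ve$. For $\lambda\in\cV(M)$, the ground state
$\Phi_\Pi\lambda$ is identified with $\Phi_{\vp(\Pi)}(\vp_*\lambda)$ by transport, is unchanged by isotopy, and is
refined by $\Phi_{\Pi'}\lambda$ for each subdivision $\Pi'$.
\end{thm}
\begin{proof}
By~\eqref{smoothrel}, $\lambda(P,s)$ is unchanged by a homotopy of $s$ through nonvanishing sections. Varying $\ve$,
or varying the metric with $\ve$ sufficiently small, gives such a homotopy of $s_\xi$. So does an isotopy, if we keep
$P$ fixed and carry $\xi$ along by path lifting. For transport, use the metric transported by $\vp$; then
$s_{\vp_*\xi}=\vp_*s_\xi$.

For a subdivision, take $\eta$ as above, and let primes denote constructions made using $\Pi'$. By~\eqref{zeros},
linear interpolation of sections of $L_P$ gives nonvanishing homotopies $s_\xi\simeq s_\eta$ and
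$s'_{\xi'}\simeq s'_\eta$. To join $s_\eta$ to $s'_\eta$, take $\ve$ small and replace $g_{\pm h}(x)$
in~\eqref{udef} by
\[
	(1-r)\,g_{\pm h}(x)+r\,g'_{\pm h}(x),\qquad 0\le r\le1,
\]
formed in the $\Pi$-carrier of $x$. The resulting vector field is still odd in $h$, so it defines a section of $E_P$.
If $h(x)=0$, then $h$ is nonconstant on both carriers of $x$, so by~\eqref{uphill} it is positive at one of these
two points and negative at the other. The points are therefore distinct, and the section does not vanish.
\end{proof}

In particular, refinement is an isomorphism between spaces of ground states. Now let $\Pi$ be smooth, meaning that
each simplex is smoothly embedded. By Whitehead's uniqueness theorem (\cite{Whi40}; see
also~\cite[\S10]{Mun66}), any two smooth triangulations of $M$ have isotopic subdivisions. We can therefore let
$\vp\in\Diff(M)$ act on the ground states for $\Pi$ by transporting them to $\vp(\Pi)$, and returning to $\Pi$ by
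isotopies, refinements and their inverses. By Theorem~\ref{natural}, this operator is
$\Phi_\Pi\vp_*\Phi_\Pi^{-1}$, whichever way we return. Together with Proposition~\ref{statespace}, this proves the
following.

\begin{cor}
\label{equivariant}
These operators define an action of $\MCG(M)$ on the ground states of the GDS model, and the isomorphism with
$Z_\beta(M)$ in Theorem~\ref{mainthm} is $\MCG(M)$-equivariant.
\end{cor}

\begin{rem}
\label{projection}
In~\cite[\S4.3]{Deb20}, a ground state for $\Pi$ is instead composed with the map restricting configurations from
$\Pi'$ to $\Pi$, and then projected orthogonally onto the ground states for $\Pi'$. We avoid this map because it can
have a kernel. Let $M=S^1$, let $\Pi$ be a triangle, and let $\Pi'$ bisect each edge. A cocycle $a$ on $\Pi$
representing the trivial cover vanishes on some edge; let $v$ be the midpoint of that edge. The indicator function
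of the set of configurations restricting to $a$ is a $(-1)$-eigenvector of $U_v$, so it is orthogonal to all ground
states. Thus the ground state supported on the trivial cover, which exists by Corollary~\ref{count} below, is sent
to zero.
\end{rem}

\section{Calculations}
\label{calcs}

We finish by making the dimension of the space of ground states explicit.

\begin{cor}
\label{count}
The space of ground states has a basis with one element supported on each class $p\in H^1(M)$ such that
$\ang{w(M)/(1+p^2),[M_j]}=0$ for every component $M_j$ of $M$.
\end{cor}
\begin{proof}
A double cover $P$ with class $p$ contributes one dimension to $\cV(M)$ if its deck transformations act trivially on
$\Lambda(P)$, and none otherwise. The group of deck transformations is generated by those which exchange the sheets
over a single $M_j$. The mapping torus of such a generator has class $p+z$ on $S^1\times M_j$, where $z$ generates
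$H^1(S^1)$, and class $p$ elsewhere. Since $z^2=0$,
\[
	\frac{p+z}{1+p+z}=\frac{p}{1+p}+\frac{z}{1+p^2}.
\]
Classes pulled back from $M$ vanish in degree $n$, so $\beta$ evaluates on the mapping torus to
$\ang{w(M)/(1+p^2),[M_j]}$. By the proof of Proposition~\ref{statespace}, this is the condition for the generator to
act trivially.
\end{proof}

For a connected surface, the condition reads $\chi(M)+\ang{w_1(M)p,[M]}\equiv0\bmod2$, which is the criterion found
in~\cite[\S3]{FH16}. For $M$ connected and simply connected, there is one ground state if $\chi(M)$ is even and none
if it is odd, in agreement with~\cite[\S5]{Deb20}.

\end{document}
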